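\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{asser}{Assertion}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}

\title[A short proof of the Tang--Yan theorem]{\textbf{A short proof of the Tang--Yan theorem on isoparametric hypersurfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tang and Yan proved that a Codazzi tensor $\A$ on a closed manifold $M^n$ of non-negative scalar curvature has constant eigenvalues whenever $\tr(\A^k)$ is constant for $k=1,\ldots,n-1$. We give a short, self-contained proof. The inequality of Tang--Wei--Yan, on which the earlier proofs depend, is replaced by an exact sum of squares. The analysis of multiple eigenvalues is replaced by Laguerre's inequality for polynomials with real roots.
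\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A hypersurface of the unit sphere is called isoparametric if its principal curvatures are constant. The following problem grew out of \cite{Che68} and \cite{CdK70}; its history is described in \cite{SWY12}. Throughout the paper, closed manifolds are assumed to be connected.

\vspace{2mm}
\noindent
\textbf{Chern's conjecture.} \emph{Every closed minimal hypersurface of $S^{n+1}(1)$ whose scalar curvature $R_M$ is constant is isoparametric.}
\vspace{2mm}

Chang \cite{Cha93} settled the case $n=3$. For $n=4$, the conclusion was recently obtained when the third power sum of the principal curvatures is also constant \cite{HXZ26}, and when their product is also constant \cite{GLLY26, DK26}. One approach to the conjecture starts from an intrinsic result in dimension three.

\vspace{2mm}
\noindent
\textbf{Theorem (de Almeida--Brito \cite{dB90}).} \emph{On a closed Riemannian manifold $M^3$ with $R_M\geq0$, a Codazzi tensor $\A$ with constant $\tr(\A)$ and $\tr(\A^2)$ has constant eigenvalues.}
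\vspace{2mm}

Tang, Wei and Yan \cite{TWY20} extended this to higher dimensions when the eigenvalues are everywhere distinct. Tang and Yan \cite{TY23} then removed that restriction. The purpose of this paper is to give a simpler proof of their theorem. We state it for $n\geq 3$, since the proof covers the theorem of de Almeida and Brito as well.

\begin{thm}[Tang--Yan \cite{TY23}]\label{main}
Let $\fa$ be a smooth symmetric $(0,2)$ tensor field on a closed Riemannian manifold $M^n$, $n\geq3$, and let $\A$ be the corresponding $(1,1)$ tensor field. Assume that
\begin{enumerate}
\item[(1)] $R_M\geq0$;
\item[(2)] $\fa$ is a Codazzi tensor, that is, $\nabla\fa$ is totally symmetric;
\item[(3)] $\tr(\A^k)$ is constant for $k=1,\ldots,n-1$.
\end{enumerate}
Then $\tr(\A^n)$ and all the eigenvalues of $\A$ are constant.

If in addition the $n$ eigenvalues are distinct at some point, then $R_M\equiv0$.
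\end{thm}

The second fundamental form of a hypersurface in a sphere satisfies (2), so the theorem has the following consequence.

\begin{cor}[Tang--Yan \cite{TY23}]\label{hyp}
A closed hypersurface $M^n\subset S^{n+1}(1)$, $n\geq 3$, is isoparametric provided that $R_M\geq0$ and the first $n-1$ power sums of its principal curvatures are constant. If it also has $n$ distinct principal curvatures at some point, then $R_M\equiv0$.
\end{cor}

The method of \cite{dB90} is to integrate an identity for $R_M$ which holds where the eigenvalues $\lambda_i$ are distinct. In higher dimensions it meets two difficulties. The first is the sign of the gradient terms in the identity. This is the inequality $L(k)<0$ of \cite[Lemma 2.1]{TWY20}, proved there by interpolation and exponential estimates of an extremal term. The second is that the identity becomes singular where eigenvalues meet. In \cite{TY23} this is handled by determining the possible multiplicities, taking limits case by case, and applying a lemma of \cite{dB90} on the integral of $|\Delta\tr(\A^n)|$.

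The closest earlier work is the second proof of Theorem \ref{main} by Cheng, Lipa and Zhou \cite{CLZ26}. In place of the $(n-1)$-form of \cite{dB90,TWY20,TY23} they use the vector field $X=\sum_i\nabla_{e_i}e_i$ of an orthonormal eigenframe, and they simplify the argument by expressing $X$ through the first two derivatives of the characteristic polynomial. For the sign of the gradient terms they still rely on the inequality of \cite{TWY20}.

We keep the cut-off strategy of \cite{dB90}, and we take $X$ and its expression from \cite{CLZ26}. Our contribution is to dispose of each of the two difficulties in a few lines.
\begin{itemize}
\item The gradient terms need no estimate, because they are a sum of squares:
\[
2\dv X=R_M+\sum_{i\neq k}\left(\frac{e_k(\lambda_i+\lambda_k)}{\lambda_i-\lambda_k}\right)^2 .
\]
This comes from two Taylor coefficients of one partial fraction expansion (Lemma \ref{squares}).
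\item Multiple eigenvalues need not be examined. Laguerre's inequality, applied to the characteristic polynomials at a maximum point and a minimum point of $\tr(\A^n)$, shows that the eigenvalues are distinct between these two levels. The same inequality gives the bound on $X$ required by the cut-off (Lemma \ref{laguerre}).
\end{itemize}
No result of the papers above is assumed, and the classical inequalities that we use are proved where they occur.

Section 2 fixes the notation and proves the two lemmas. In Section 3 we compute the divergence of $X$ and deduce Theorem \ref{main}.

\section{\textbf{Preliminaries for the proof of Theorem \ref{main}}}

\subsection{Notations.}
Let $\lambda_1\leq\cdots\leq\lambda_n$ be the eigenvalues of $\A$. Condition (3) and Newton's identities give
\begin{equation}\label{char}
\prod_{i=1}^n(x-\lambda_i)=F(x)-f,
\end{equation}
where the polynomial $F$ does not depend on the point of $M$, and $f$ is a smooth function on $M$ which differs from $\frac1n\tr(\A^n)$ by a constant. After adding the same constant to $F$ and $f$, we may assume that
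\[
\max_M f=c,\qquad \min_M f=-c
\]
for some $c\geq0$. We have to show that $c=0$. Consider the open sets
\[
\Omega:=\{p\in M:\ \lambda_1(p)<\cdots<\lambda_n(p)\},\qquad
Y:=\{p\in M:\ |f(p)|<c\}.
\]
On $\Omega$ the $\lambda_i$ are smooth and $F'(\lambda_i)=\prod_{j\neq i}(\lambda_i-\lambda_j)\neq0$. Differentiating $F(\lambda_i)=f$, we get
\begin{equation}\label{dlambda}
d\lambda_i=\mu_i\,df,\qquad\text{where}\quad\mu_i:=\frac1{F'(\lambda_i)}.
\end{equation}

\subsection{Two identities on $\Omega$.}
For $k=1,\ldots,n$ put
\[
w_k:=\sum_{i\neq k}\left(\frac{\mu_i+\mu_k}{\lambda_i-\lambda_k}\right)^2 .
\]

\begin{lem}\label{squares}
At each point of $\Omega$ and for each $k$, we have $w_k>0$ and
\begin{gather}
\sum_{i\neq k}\frac{\mu_i}{\lambda_i-\lambda_k}=\frac{F''(\lambda_k)}{2F'(\lambda_k)^2},\label{first}\\
\sum_{i\neq k}\left(\frac{\mu_i}{\lambda_i-\lambda_k}\right)^2-\Bigg(\sum_{i\neq k}\frac{\mu_i}{\lambda_i-\lambda_k}\Bigg)^2=w_k.\label{second}
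\end{gather}
\end{lem}

\begin{proof}
Write $b_i=1/(\lambda_i-\lambda_k)$ for $i\neq k$; unmarked sums and products run over $i\neq k$. In the partial fraction expansion $1/(F(x)-f)=\sum_{i=1}^n\mu_i/(x-\lambda_i)$, set $x=\lambda_k+z$ and multiply by $z$. The result is
\begin{equation}\label{gen}
\mu_k\prod\frac1{1-b_iz}=\mu_k-\sum\frac{\mu_ib_iz}{1-b_iz}.
\end{equation}
The coefficients of $z$ and $z^2$ give
\[
\sum\mu_ib_i=-\mu_k\sum b_i,\qquad
2\sum\mu_ib_i^2=-\mu_k\Big(\sum b_i\Big)^2-\mu_k\sum b_i^2 .
\]
The first equation is \eqref{first}, since $F''(\lambda_k)/F'(\lambda_k)=-2\sum b_i$ by \eqref{char}. Using the second equation and then the first, we obtain
\begin{align*}
w_k&=\sum\mu_i^2b_i^2+2\mu_k\sum\mu_ib_i^2+\mu_k^2\sum b_i^2\\
&=\sum\mu_i^2b_i^2-\mu_k^2\Big(\sum b_i\Big)^2
=\sum\mu_i^2b_i^2-\Big(\sum\mu_ib_i\Big)^2,
\end{align*}
which is \eqref{second}. Finally, letting $z\to\infty$ in \eqref{gen} gives $\mu_1+\cdots+\mu_n=0$. If $w_k=0$, then $\mu_i=-\mu_k$ for all $i\neq k$, and so $(n-2)\mu_k=0$. This is impossible for $n\geq3$.
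\end{proof}

\begin{rem}
Identity \eqref{first} is proved by partial fractions in \cite[Section 4]{CLZ26}, and an equivalent identity in the variables $b_i$ occurs in \cite{TWY20}. The additional step here is to use the coefficient of $z^2$. The left side of \eqref{second} equals $-L(k)$ in the notation of \cite{TWY20}, so the lemma also reproves their inequality.
\end{rem}

\subsection{Discussion on $Y$.}
If $G(x)=\prod_{j=1}^n(x-r_j)$ has only real roots, then at every real $x$ with $G(x)\neq0$ we have Laguerre's inequality
\begin{equation}\label{lag}
G'^2-GG''=-G^2\left(\frac{G'}{G}\right)'=G^2\sum_{j=1}^n\frac1{(x-r_j)^2}>0.
\end{equation}
The roots $r_j$ may have any multiplicities.

\begin{lem}\label{laguerre}
We have $Y\subset\Omega$, and $fF''(\lambda_k)<F'(\lambda_k)^2$ on $Y$ for each $k$.
\end{lem}

\begin{proof}
The polynomials $F-c$ and $F+c$ have only real roots, being the characteristic polynomials of $\A$ at a maximum point and a minimum point of $f$. Fix a point of $Y$. At $x=\lambda_k$ these polynomials take the non-zero values $f-c$ and $f+c$. Thus \eqref{lag} gives
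\[
(f-s)F''(\lambda_k)<F'(\lambda_k)^2
\]
for $s=\pm c$. The left side is affine in $s$, so the inequality holds for all $s\in[-c,c]$. The choice $s=f$ shows that $F'(\lambda_k)\neq0$, that is, $\lambda_k$ is a simple eigenvalue. The choice $s=0$ gives the stated inequality.
\end{proof}

\section{\textbf{Proof of Theorem \ref{main}}}

\subsection{Structure equations on $\Omega$.}
Near any point of $\Omega$, choose a smooth orthonormal frame with $\A e_i=\lambda_ie_i$. Write $f_k=e_k(f)$ and $\fa_{ijk}=(\nabla_{e_k}\fa)(e_i,e_j)$. By condition (2), $\fa_{ijk}$ is symmetric in its three indices. Differentiating $\A e_k=\lambda_ke_k$ along $e_i$ and pairing with $e_j$, we find
\[
\fa_{ijk}=\delta_{jk}\,e_i(\lambda_k)+(\lambda_k-\lambda_j)\langle\nabla_{e_i}e_k,e_j\rangle .
\]
Together with \eqref{dlambda}, this gives
\begin{equation}\label{conn}
\fa_{iik}=\mu_if_k,\qquad
\langle\nabla_{e_i}e_k,e_j\rangle=\frac{\fa_{ijk}}{\lambda_k-\lambda_j}\quad(j\neq k).
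\end{equation}
Also $\langle\nabla_{e_i}e_k,e_k\rangle=0$, because $e_k$ has unit length.

\subsection{The vector field $X$.}
Following \cite{CLZ26}, we set
\[
X:=\sum_{i=1}^n\nabla_{e_i}e_i .
\]
Each $e_i$ is unique up to sign, so $X$ is a well-defined smooth vector field on all of $\Omega$.

\begin{prop}\label{field}
On $\Omega$ we have
\begin{align}
2X&=\sum_{k=1}^n\frac{F''(\lambda_k)}{F'(\lambda_k)^2}\,f_k\,e_k,\label{X}\\
2\dv X&=R_M+\sum_{k=1}^nw_kf_k^2.\label{divX}
\end{align}
\end{prop}

\begin{proof}
Since $\langle\nabla_{e_i}e_i,e_k\rangle=-\langle\nabla_{e_i}e_k,e_i\rangle$, it follows from \eqref{conn} that
\begin{equation}\label{Xk}
\langle X,e_k\rangle=-\dv e_k=f_k\sum_{i\neq k}\frac{\mu_i}{\lambda_i-\lambda_k}.
\end{equation}
By \eqref{first}, this proves \eqref{X}.

For any vector field $V$, the product rule and the Ricci identity give the classical formula (see \cite{Yan52})
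\[
\dv\big(\nabla_VV-(\dv V)V\big)=\Ric(V,V)+\sum_{i,j}\langle\nabla_{e_i}V,e_j\rangle\langle\nabla_{e_j}V,e_i\rangle-(\dv V)^2 .
\]
Take $V=e_k$ and sum over $k$. By \eqref{Xk} we have $-\sum_k(\dv e_k)e_k=X$, so the left sides add up to $2\dv X$. Hence, by \eqref{conn},
\begin{equation}\label{frame}
2\dv X=R_M+\sum_k\sum_{i,j\neq k}\frac{\fa_{ijk}^2}{(\lambda_k-\lambda_i)(\lambda_k-\lambda_j)}-\sum_k(\dv e_k)^2 .
\end{equation}
The terms with $i,j,k$ pairwise distinct cancel, because $\fa_{ijk}$ is symmetric and
\[
\frac1{(\lambda_k-\lambda_i)(\lambda_k-\lambda_j)}+\frac1{(\lambda_i-\lambda_j)(\lambda_i-\lambda_k)}+\frac1{(\lambda_j-\lambda_k)(\lambda_j-\lambda_i)}=0 .
\]
Only the terms with $i=j$ remain in the middle sum. By \eqref{conn} and \eqref{Xk}, the coefficient of $f_k^2$ in \eqref{frame} is therefore the left side of \eqref{second}. This proves \eqref{divX}.
\end{proof}

\begin{rem}
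Up to its last sentence, this proof rederives known formulas: see \cite{dB90,TWY20} for the version with differential forms and \cite{CLZ26} for the version with $X$. The device of summing a divergence formula over an orthonormal frame to obtain $R_M$ also appears in \cite{Rov20}.
\end{rem}

\subsection{Integration over $Y$.}
Suppose that $c>0$. Put $\rho:=c^2-f^2$, so that $Y=\{\rho>0\}$. We need a standard gradient bound (compare \cite{Gla63}), whose proof is recalled at the end of the section.

\begin{asser}\label{grad}
There is a constant $C>0$ such that $|\nabla f|^2\leq C\rho$ on $M$.
\end{asser}

By Lemma \ref{laguerre}, the field $X$ is defined on $Y$. The same lemma, \eqref{X} and Assertion \ref{grad} give
\begin{equation}\label{Xrho}
-X(\rho)=2fX(f)=\sum_{k=1}^n\frac{fF''(\lambda_k)}{F'(\lambda_k)^2}\,f_k^2\leq|\nabla f|^2\leq C\rho\qquad\text{on }Y.
\end{equation}
Fix a smooth non-decreasing function $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. For $\varepsilon>0$, the field $\eta(\rho/\varepsilon)X$ has compact support in $Y$. The divergence theorem, which needs no orientation, and \eqref{Xrho} yield
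\begin{equation}\label{int}
\begin{aligned}
\int_Y\eta(\rho/\varepsilon)\dv X
&=-\frac1\varepsilon\int_Y\eta'(\rho/\varepsilon)\,X(\rho)
\leq C\int_Y\frac\rho\varepsilon\,\eta'(\rho/\varepsilon)\\
&\leq 2C\,(\max\eta')\,\vol\{0<\rho\leq2\varepsilon\}.
\end{aligned}
\end{equation}
As $\varepsilon\downarrow0$, the sets $\{0<\rho\leq2\varepsilon\}$ decrease to the empty set, so the right side tends to $0$. On the left, $\eta(\rho/\varepsilon)$ increases to $1$ on $Y$, and $\dv X\geq0$ by \eqref{divX} and condition (1). Hence $\dv X\equiv0$ on $Y$. Since every $w_k$ is positive, \eqref{divX} forces $df=0$ on $Y$. Every point outside $Y$ is a maximum or minimum point of $f$, so $df=0$ there too. Thus $f$ is constant, which contradicts $c>0$.

Therefore $c=0$. By \eqref{char}, the eigenvalues of $\A$ are the roots of the fixed polynomial $F$, so they and $\tr(\A^n)$ are constant. If they are distinct at some point, then $\Omega=M$. In that case \eqref{X} gives $X\equiv0$, and \eqref{divX} gives $R_M\equiv0$. This proves Theorem \ref{main}, and with it Corollary \ref{hyp}.\qed

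\begin{proof}[Proof of Assertion \ref{grad}]
Let $K>0$ bound the operator norm of the Hessian of $f$ on $M$. Taylor's formula along the geodesics with initial velocities $\pm\nabla f(p)/K$ gives
\[
c\geq\pm f\big(\exp_p(\pm\nabla f(p)/K)\big)\geq\pm f(p)+\frac{|\nabla f(p)|^2}{2K}.
\]
Hence $|\nabla f|^2\leq2K(c-|f|)\leq(2K/c)\,\rho$.
\end{proof}

\end{document}
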